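\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=2.7cm]{geometry}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\z{{\bar z}}
\def\p{\partial}
\def\d{\,\mathrm{d}}
\def\C{\mathcal{C}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Monomorphic dynamics in a model with gene transfer:\\ a short proof by parabolic barriers along characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider a trait-structured population subject to mutation, selection, competition and horizontal gene transfer, in the regime of small mutations. G\'arriz and Mirrahimi proved that, below a threshold on the transfer rate, the population concentrates on a single moving trait, which either tends to an equilibrium or leads the population to extinction. The difficulty is that the fitness function is not concave.\\
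We give a short proof of their theorem. We solve a concave auxiliary problem by characteristics, and attach to each relevant characteristic two parabolas which are barriers for the original equation, with or without diffusion. Regularity, uniqueness and concentration all follow from these barriers. The proof also gives a rate of concentration and describes the limit after extinction.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Model and question}

Let $n_\e(t,z)>0$ be the density of individuals with trait $z\in\R$ at time $t\in\R^+=[0,\infty)$. In dimensionless variables, the model of \cite{GM} reads
\begin{equation}\label{eq:main}
\begin{cases}
\e\p_t n_\e=\e^2\p_{zz}n_\e+\big(R(z)-\rho_\e(t)+\Phi_\e(t,z)\big)n_\e,\qquad n_\e(0,\cdot)=n_{\e,0},\\[4pt]
\rho_\e(t)=\displaystyle\int_\R n_\e(t,y)\d y,\qquad
\Phi_\e(t,z)=\tau\displaystyle\int_\R \frac{n_\e(t,y)}{\rho_\e(t)}H(z-y)\d y,
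\end{cases}
\end{equation}
where $R(z)=1-gz^2$ and $g,\tau>0$. Mutations are represented by the diffusion, selection by $R$, competition by $\rho_\e$ and horizontal transfer by $\Phi_\e$.

Selection pulls the population towards $z=0$, while transfer favours large traits, as happens when bacteria exchange costly plasmids. The two effects balance at
\[
\mu=\frac{\tau}{2g}.
\]
If $R(\mu)<0$, the population dies out on its way to this trait, which is called \textit{evolutionary suicide}. The question is whether, as $\e\to0$, the population stays \textit{monomorphic} along the way, that is, concentrated on one trait $\z(t)$.

\subsection{State of the art}

Models of this kind were derived from stochastic processes in \cite{BCFMT} and explored numerically in \cite{CFHMMN}. The equilibria of \eqref{eq:main} were studied in \cite{GLM}, where the threshold $\mu_1$ recalled below was found.

The Hamilton-Jacobi approach to small mutations goes back to \cite{DJMP,PB}. For concave growth rates, concavity of the limit was proved in \cite{LMP}, uniqueness in \cite{MR} by a fixed point argument on a PDE-ODE system, and asymptotic expansions in \cite{GMR}. Uniqueness without concavity is known under monotonicity assumptions \cite{CL,LLP}.

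The result proved here is the main theorem of G\'arriz and Mirrahimi \cite[Theorem 1.2]{GM}, and we know of no other proof of it. They first extract a limit using Bernstein estimates, and represent it by an optimal control formula. They then extend the theory of \cite{MR} to locally concave fitness functions, and propagate monomorphism in time by covering a moving concavity zone with rectangles. We use none of these steps, but we keep their observation that the trajectories which matter never leave the concavity zone. The fixed point on the dominant trait and the Riccati bounds of Section~\ref{sec:concave} are adapted from \cite{LMP,MR}. Our barriers are a real-valued analogue of Gaussian beams \cite{Ra}.

\subsection{Assumptions}

The transfer kernel satisfies
\begin{equation}\label{HT}\tag{HT}
\begin{gathered}
H\in C^3(\R)\text{ is odd, has bounded derivatives and increases from $-1$ to $1$},\\
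H'(0)=1,\qquad H''<0\ \text{ on }(0,\infty).
\end{gathered}
\end{equation}
We set $u_\e=\e\ln n_\e$ and $u_{\e,0}=\e\ln n_{\e,0}$. With positive constants independent of $\e$, we assume
\begin{equation}\label{H0}\tag{H0}
\begin{gathered}
-A_1-B_1z^2\le u_{\e,0}\le A_2-B_2z^2,\qquad -C_2\le u_{\e,0}''\le -C_1,\qquad |u_{\e,0}'''|\le C_3,\\
u_{\e,0}\to u_0\text{ locally uniformly},\qquad \max u_0=u_0(z_0)=0,\qquad R(z_0)>0,
\end{gathered}
\end{equation}
and
\begin{equation}\label{HM}\tag{HM}
\rho_\e(0)\to R(z_0)\quad\text{as }\e\to0.
\end{equation}
All of these are among the hypotheses of \cite{GM}. By \eqref{H0}, $u_{\e,0}\to u_0$ in $C^2_{\rm loc}(\R)$, and $u_0''$ is a Lipschitz function with values in $[-C_2,-C_1]$.

Throughout, $n_\e$ is a positive classical solution of \eqref{eq:main}, continuous and bounded on each strip $[0,T]\times\R$, and continuous in time with values in $L^1(\R)$. We write $x_\pm=\max(\pm x,0)$. The letters $C$ and $C_T$ denote constants which may change from line to line and never depend on $\e$.

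\subsection{Main result}

The fitness of a trait $z$ in a population concentrated at $y$ is
\[
G(z,y)=gy^2-gz^2+\tau H(z-y).
\]
Expanding around $z=y$, we write it as
\begin{equation}\label{eq:GW}
G(z,y)=(\tau-2gy)(z-y)-W(z-y),\qquad W(x):=gx^2+\tau\big(x-H(x)\big).
\end{equation}
The threshold $\mu_1$ of \cite{GLM,GM} is the supremum of the values of $\mu$ for which $G(z,\mu)<0$ for all $z\ne\mu$. Now $G(\mu+x,\mu)=-W(x)$. For $d>0$ we have $H(d)<d$, so $W(d)>0$, while $W(-d)=g\,[d^2-2\mu(d-H(d))]$. Hence
\begin{equation}\label{eq:mu1}
\mu_1=\inf_{d>0}\frac{d^2}{2(d-H(d))},\qquad\text{and}\qquad \mu\le\mu_1\iff W\ge0\ \text{ on }\R.
\end{equation}
The infimum is attained at a root $d_1$ of $2H(d)=d(1+H'(d))$ and equals $d_1/(1-H'(d_1))$, which is the formula given in those papers.

The limit problem is
\begin{equation}\label{eq:system}
\begin{cases}
\p_t u=|\p_z u|^2+G(z,\z(t)),&u(0,\cdot)=u_0,\\[2pt]
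\z'(t)=\big(-\p_{zz}u(t,\z(t))\big)^{-1}\big(\tau-2g\z(t)\big),\quad&\z(0)=z_0.
\end{cases}
\end{equation}
A \textit{solution} on $[0,T^*)$ is a pair $(u,\z)$ with $\z\in C^1([0,T^*))$ and $u\in C([0,T^*)\times\R)$, such that the first equation holds in the viscosity sense and, for $t>0$, the derivative $\p_{zz}u(t,\z(t))$ exists, is nonzero and satisfies the second equation.

\begin{thm}\label{thm:main}
Assume \eqref{HT}, \eqref{H0}, \eqref{HM} and $z_0\le\mu\le\mu_1$. Then \eqref{eq:system} has a solution $(u,\z)$ on $\R^+$, and every solution on an interval $[0,T^*)$ is a restriction of it. There are constants $0<\lambda\le\Lambda$ and an open subset $\C$ of $\R^+\times\R$, containing $\{(t,z):z\ge\z(t)\}$, such that
\[
u|_\C\in L^\infty_{t,\rm loc}W^{3,\infty}_{z,\rm loc}(\C)\cap C^1(\C),\qquad -\Lambda\le\p_{zz}u\le-\lambda\ \text{ in }\C.
\]
The point $\z(t)$ is the only maximum point of $u(t,\cdot)$, we have $u(t,\z(t))=0$, and $\z(t)\to\mu$ as $t\to\infty$. Let $\rho(t)=(1-g\z(t)^2)_+$.

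\smallskip\noindent
(i) If $\tau\le2\sqrt g$, then $\rho>0$ on $\R^+$. As $\e\to0$,
\[
u_\e\to u,\qquad \rho_\e\to\rho,\qquad \Phi_\e\to\tau H(z-\z(t))
\]
locally uniformly, and $n_\e(t,\cdot)\to\rho(t)\delta_{\z(t)}$ weakly in the sense of measures for every $t$.

\smallskip\noindent
(ii) If $\tau>2\sqrt g$, there is a finite time $T_\rho>0$ with $\z(T_\rho)=1/\sqrt g$, $\rho(T_\rho)=0$ and $\rho>0$ on $[0,T_\rho)$. The limits in (i) hold on $[0,T_\rho]$.
\end{thm}

The idea of the proof is the following. The function $W$ is nonnegative, and convex on $\R^+$. So $G(\cdot,y)$, although not concave, lies below its tangent line at every point $z\ge y$. This is enough to build a parabola above the solution along any characteristic which stays to the right of $\z$. The characteristics which reach $\z$ have this property, because $\z$ moves to the right. Since the barriers are parabolas, diffusion changes them only by $O(\e)$, and they give Gaussian bounds on $n_\e/\rho_\e$.

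\subsection{Organization of the article}

Section~\ref{sec:HJ} constructs the dominant trait and the barriers. Section~\ref{sec:limit} treats the limit $\e\to0$, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:after} describes what happens after extinction and what the method leaves open. The hypotheses of the theorem are in force from now on.

\section{The Hamilton-Jacobi equation near the dominant trait}\label{sec:HJ}

\subsection{Two comparison principles}

Apart from ODE theory and the stability of viscosity solutions, we use two general facts. Both concern a \textit{prescribed} potential $F\in C([0,T]\times\R)$, bounded above and with $|F|\le C(1+z^2)$.

\medskip\noindent
\textbf{(CP1)} \textit{Let $\underline v$ be an upper semicontinuous viscosity subsolution and $\overline v$ a lower semicontinuous viscosity supersolution of $\p_tv=|\p_zv|^2+F$. If $|\underline v|+|\overline v|\le C(1+z^2)$ and $\underline v(0,\cdot)\le u_0\le\overline v(0,\cdot)$, then $\underline v\le\overline v$ on $[0,T)\times\R$.}

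\smallskip
This is \cite[Theorem 2.1]{DL} for the Hamiltonian $\inf_{b\in\R}\{bp+b^2/4-F\}=-p^2-F$.

\medskip\noindent
\textbf{(CP2)} \textit{Let $\underline w$ and $\overline w$ be a classical subsolution and supersolution of $\p_tw=\e\p_{zz}w+|\p_zw|^2+F$, continuous on $[0,T]\times\R$. If $\underline w$ is bounded above and $\underline w(0,\cdot)\le\overline w(0,\cdot)$, then $\underline w\le\overline w$.}

\smallskip
This is the linear maximum principle \cite[Chapter 3]{PW} applied to $e^{\underline w/\e}-e^{\overline w/\e}$, which is bounded above and is a subsolution of $\p_tf=\e\p_{zz}f+Ff/\e$.

\begin{rem}\label{rem:growth}
A continuous viscosity solution $v$ on $[0,T^*)\times\R$ with datum $u_0$ automatically has the growth required in (CP1), for every $T<T^*$. Indeed, for each $b\in\R$ it is a supersolution of $\p_tv+b\,\p_zv=F-b^2/4$. This inequality can be integrated along lines of slope $b$: after a change of variables, this is the elementary fact that supersolutions of $\p_tf=0$ are nondecreasing in time (see \cite[Section 2]{MR}). Fixing $T'\in(T,T^*)$, we get
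\[
v(t,z)\ge v(s,x)-\frac{(z-x)^2}{4(t-s)}-C(1+x^2+z^2),\qquad 0\le s<t\le T'.
\]
The choice $(s,x)=(0,z)$ gives the lower bound, and $(t,z)=(T',0)$ gives the upper bound.
\end{rem}

\subsection{Structure of the fitness function}

We have $W(0)=W'(0)=0$, and $W''=2g-\tau H''\ge2g$ on $\R^+$. Let $L=2g+\tau\|H''\|_\infty$, so that $|W''|\le L$, and fix $\ell>0$ such that $W''\ge g$ on $[-\ell,\infty)$. The next lemma is the only place where we use $\mu\le\mu_1$.

\begin{lem}\label{lem:tangent}
Let $D(x,h)=W(x+h)-W(x)-W'(x)h$. For all $x\ge-\ell/2$ and $h\in\R$,
\[
-\frac{4L}{\ell}\,x_-\,h^2\le D(x,h)\le\frac L2h^2 .
\]
\end{lem}

\begin{proof}
The upper bound is Taylor's formula. If $x+h\ge-\ell$, then $D\ge0$ by convexity. Suppose that $x+h<-\ell$. We have $W(x+h)\ge0$ by \eqref{eq:mu1}, and $W(x)\le xW'(x)$ by convexity on $[-\ell,\infty)$. Therefore
\[
D(x,h)\ge W'(x)\,|x+h|\ge -Lx_-|x+h|.
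\]
Finally $|h|\ge\ell/2$, so $|x+h|\le\ell/2+|h|\le2|h|\le4h^2/\ell$.
\end{proof}

\subsection{A concave auxiliary problem}\label{sec:concave}

Let $\widetilde W$ be equal to $W$ on $[-\ell,\infty)$, and to the second order Taylor polynomial of $W$ at $-\ell$ on $(-\infty,-\ell]$. Then $\widetilde W''$ is Lipschitz and $g\le\widetilde W''\le L$. Define $\widetilde G$ by \eqref{eq:GW} with $\widetilde W$ in place of $W$.

Given a continuous curve $y(t)$ and $a\in\R$, let $(X,P,S)(t,a)$ solve the characteristic system
\begin{equation}\label{eq:char}
\dot X=-2P,\qquad \dot P=\p_z\widetilde G(X,y(t)),\qquad \dot S=\widetilde G(X,y(t))-P^2,
\end{equation}
with $(X,P,S)(0,a)=(a,u_0'(a),u_0(a))$. The right-hand sides of the first two equations are $C^1$ and globally Lipschitz in $(X,P,y)$. So the solution exists as long as $y$ is defined, and is $C^1$ in $(t,a)$.

\begin{lem}\label{lem:char}
We have $1\le\p_aX\le C_T$ and $\p_aP\le-C_1$ for $t\le T$. The formula $U(t,X(t,a))=S(t,a)$ defines a function $U$ such that $U$ and $\p_zU$ are $C^1$, $\p_zU(t,X)=P$, and
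\[
\p_tU=|\p_zU|^2+\widetilde G(z,y(t)),\qquad -\Lambda\le\p_{zz}U\le-\lambda,
\]
where $\lambda=\min(C_1,\sqrt{g/2})$ and $\Lambda=\max(C_2,\sqrt{L/2})$. Moreover, $\p_{zz}U$ is Lipschitz in $z$, locally uniformly in $t$.
\end{lem}

\begin{proof}
The functions $\xi=\p_aX$ and $\zeta=-\p_aP$ solve
\[
\dot\xi=2\zeta,\qquad\dot\zeta=\widetilde W''(X-y)\,\xi,\qquad \xi(0)=1,\quad\zeta(0)=-u_0''(a)\in[C_1,C_2].
\]
Hence they are increasing in $t$, and bounded by $C_T$. In particular $(t,a)\mapsto(t,X(t,a))$ is a $C^1$ diffeomorphism, and $U$ is well defined.

By \eqref{eq:char}, the quantity $\p_aS-P\,\p_aX$ is constant in time, and it vanishes at $t=0$. Thus $\p_zU(t,X)=P$ and $\p_tU(t,X)=\dot S-P\dot X=P^2+\widetilde G(X,y)$.

Next, $\kappa:=-\p_{zz}U(t,X)=\zeta/\xi$ solves $\dot\kappa=\widetilde W''(X-y)-2\kappa^2$, so it stays in $[\lambda,\Lambda]$. Finally, $\widetilde W''(X-y)$ and $u_0''$ are Lipschitz in $a$. By Gronwall's lemma so are $\xi$ and $\zeta$, and $\xi\ge1$ gives the last claim.
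\end{proof}

Let $\alpha(t)$ be the unique zero of $P(t,\cdot)$. It is $C^1$ by the implicit function theorem, and $\alpha(0)=z_0$. The maximum point of $U(t,\cdot)$ is
\[
(\Gamma y)(t):=X(t,\alpha(t)).
\]

\begin{prp}\label{prp:fixed}
For each $T$, the map $\Gamma$ has a unique fixed point in $C([0,T])$. These fixed points define a curve $\z\in C^1(\R^+)$. For $y=\z$, the pair $(U,\z)$ satisfies the second line of \eqref{eq:system} and $U(t,\z(t))=0$. The functions $\z$ and $\alpha$ are nondecreasing, and
\begin{gather}
(\mu-z_0)e^{-2gt/\lambda}\le\mu-\z(t)\le(\mu-z_0)e^{-2gt/\Lambda},\label{eq:rate}\\
X(s,a)\ge\z(s)\qquad\text{whenever }0\le s\le t\text{ and }a\ge\alpha(t).\label{eq:right}
\end{gather}
\end{prp}

\begin{proof}
Take two curves $y_1,y_2\in C([0,T])$ and let $I(t)=\int_0^t|y_1-y_2|$. By Gronwall's lemma, $|X_1-X_2|+|P_1-P_2|\le C_TI(t)$ at time $t$, uniformly in $a$. As $\p_aP_1\le-C_1$, this gives $|\alpha_1-\alpha_2|\le C_TI$. As $\p_aX_1\le C_T$, we obtain
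\[
|\Gamma y_1-\Gamma y_2|(t)\le C_T\int_0^t|y_1-y_2|\d s .
\]
So some iterate of $\Gamma$ is a contraction, and there is a unique fixed point $\z$.

Differentiating $P(t,\alpha(t))=0$ and $\z(t)=X(t,\alpha(t))$, we find
\[
\alpha'=\frac{\tau-2g\z}{-\p_aP},\qquad \z'=\p_aX\,\alpha'=\frac{2g(\mu-\z)}{-\p_{zz}U(t,\z)} .
\]
This is the equation for $\z$, and it implies \eqref{eq:rate}. Since $z_0\le\mu$, we get $\z\le\mu$, so $\z'\ge0$ and $\alpha'\ge0$. Then $X(s,a)\ge X(s,\alpha(s))=\z(s)$ for $a\ge\alpha(t)\ge\alpha(s)$, which is \eqref{eq:right}. Lastly, $\frac{\rm d}{{\rm d}t}U(t,\z(t))=\widetilde G(\z,\z)=0$ and $U(0,z_0)=0$.
\end{proof}

\subsection{Barriers for the original equation}

We now return to the true fitness $G$. Set
\[
k(t)=\frac{C_1}{2+4C_1t},\qquad K=2C_2+\sqrt L,\qquad c(t)=\frac{k(t)^2}{2},\qquad \delta(t)=\min\Big(\frac\ell2,\frac{\ell\,c(t)}{4L}\Big).
\]
To a characteristic $(X,P,S)(\cdot,a)$ we attach the two parabolas
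\[
\phi^+(t,z)=S+Ph-\frac{k(t)}2h^2,\qquad \phi^-(t,z)=S+Ph-\frac K2h^2,\qquad h:=z-X(t,a).
\]
Since $k(0)=C_1/2$ and $K\ge2C_2$, Taylor's formula gives $\phi^-(0,\cdot)\le u_0\le\phi^+(0,\cdot)$.

\begin{lem}\label{lem:barrier}
Let $y$ be continuous, and assume that $X(t,a)\ge y(t)-\delta(T)$ for all $t\in[0,T]$. Then
\[
\pm\Big(\p_t\phi^\pm-|\p_z\phi^\pm|^2-G(z,y(t))\Big)\ge c(T)\,h^2\qquad\text{in }[0,T]\times\R.
\]
\end{lem}

\begin{proof}
Since $X-y\ge-\ell/2$, we may replace $\widetilde G$ by $G$ in \eqref{eq:char}. For $\phi=S+Ph-\frac12\beta(t)h^2$ this gives
\[
\p_t\phi-|\p_z\phi|^2=G(X,y)+\p_zG(X,y)\,h-\big(\tfrac12\beta'+\beta^2\big)h^2 .
\]
By \eqref{eq:GW}, it follows that
\[
\p_t\phi-|\p_z\phi|^2-G(z,y)=D(X-y,h)-\big(\tfrac12\beta'+\beta^2\big)h^2 .
\]
We apply Lemma~\ref{lem:tangent}. For $\beta=k$ we have $k'=-4k^2$, so the right-hand side is at least $(k^2-4L\delta(T)/\ell)h^2\ge c(T)h^2$. For $\beta=K$ it is at most $(L/2-K^2)h^2\le-4C_2^2h^2\le-c(T)h^2$.
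\end{proof}

\begin{cor}\label{cor:local}
Let $y\in C([0,T^*))$, and let $v$ be a continuous viscosity solution of $\p_tv=|\p_zv|^2+G(z,y(t))$ with $v(0,\cdot)=u_0$. Then $v=U$ in the open subset of $[0,T^*)\times\R$ given by
\[
\C_y=\Big\{(t,X(t,a))\ :\ \min_{0\le s\le t}\big(X(s,a)-y(s)\big)>-\delta(t)\Big\}.
\]
Moreover, if $(t,X(t,a))\in\C_y$, then $v(t,\cdot)\le\phi^+(t,\cdot)$ on $\R$.
\end{cor}

\begin{proof}
The set is open because the minimum and $\delta(t)$ are continuous in $(t,a)$. If $(t,X(t,a))\in\C_y$, then Lemma~\ref{lem:barrier}, Remark~\ref{rem:growth} and (CP1) give $\phi^-\le v\le\phi^+$ on $[0,t]\times\R$. At the point $(t,X(t,a))$, both parabolas are equal to $S(t,a)=U(t,X(t,a))$.
\end{proof}

\section{The limit of small mutations}\label{sec:limit}

In this section $y=\z$ is the curve of Proposition~\ref{prp:fixed}, which takes values in $[z_0,\mu]$. We fix $T>0$ and take $\e$ small. Define
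\[
p_\e=\frac{n_\e}{\rho_\e},\qquad m_\e(t)^2=\int_\R(z-\z(t))^2p_\e(t,z)\d z,\qquad w_\e=u_\e+\int_0^t\big(\rho_\e(s)-R(\z(s))\big)\d s.
\]
Then $p_\e=e^{w_\e/\e}/\int_\R e^{w_\e/\e}\d z$, and $w_\e$ solves an equation in which $\rho_\e$ no longer appears:
\begin{equation}\label{eq:w}
\p_tw_\e=\e\p_{zz}w_\e+|\p_zw_\e|^2+G(z,\z(t))+E_\e,\qquad E_\e:=\Phi_\e-\tau H(z-\z(t)).
\end{equation}
Since $p_\e(t,\cdot)$ is a probability density, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:E}
|E_\e(t,z)|\le\tau\,m_\e(t),\qquad|\p_zE_\e(t,z)|\le L\,m_\e(t).
\end{equation}

\subsection{Concentration}

We begin with rough bounds.

\begin{lem}\label{lem:rough}
There are constants $M,M'$ such that, on $[0,T]\times\R$,
\[
u_{\e,0}(z)-Mt(1+z^2)\le w_\e(t,z)\le e^{-Mt}u_{\e,0}(z)+M't .
\]
\end{lem}

\begin{proof}
The potential $F=G+E_\e$ satisfies $-gz^2-\tau\le F\le C$, and $|u_{\e,0}'|^2\le C(1+z^2)$. We evaluate $\p_t\psi-\e\p_{zz}\psi-|\p_z\psi|^2-F$ when $\psi$ is one of the two bounds. For the lower one, the result is at most
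\[
-M(1+z^2)+\e(C_2+2MT)+gz^2+\tau,
\]
which is negative for $M$ large and $\e\le\min(1,1/(4T))$. For the upper one, it is at least
\[
e^{-Mt}\big[M(B_2z^2-A_2)-C(1+z^2)\big]+M'-C,
\]
which is positive for $M$, and then $M'$, large. We conclude by (CP2).
\end{proof}

In particular, for fixed $\e$, the density $n_\e$ has Gaussian decay uniformly on $[0,T]$. So $m_\e$ is finite and continuous. The next estimate is the heart of the proof.

\begin{prp}\label{prp:conc}
Let $\eta_\e=\max_{[z_0,\alpha(T)]}|u_{\e,0}'-u_0'|$, which tends to $0$ with $\e$. Then
\[
m_\e(t)^2\le C_T(\e+\eta_\e^2)\qquad\text{for all }t\in[0,T].
\]
\end{prp}

\begin{proof}
Fix $t_1\in[0,T]$ and take the characteristic issued from $a=\alpha(t_1)\in[z_0,\alpha(T)]$. By \eqref{eq:right}, Lemma~\ref{lem:barrier} applies on $[0,t_1]$. Write $c=c(T)\le c(t_1)$.

\medskip\noindent
\textbf{Step 1. Correcting the barriers.} Let $\psi^\pm=\phi^\pm+b_\e(t)\pm\sigma_\e(t)$, where
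\begin{align*}
b_\e(t)&=u_{\e,0}(a)-u_0(a)+\int_0^tE_\e(s,X(s,a))\d s,\\
\sigma_\e(t)&=\frac{\eta_\e^2}{C_1}+K\e t+\frac{L^2}{4c}\int_0^tm_\e(s)^2\d s.
\end{align*}
By \eqref{eq:E}, $|E_\e(t,z)-b_\e'(t)|\le Lm_\e|h|$. Also $|\p_{zz}\psi^\pm|\le K$. So Lemma~\ref{lem:barrier} gives
\[
\pm\Big(\p_t\psi^\pm-\e\p_{zz}\psi^\pm-|\p_z\psi^\pm|^2-G-E_\e\Big)\ge ch^2-Lm_\e|h|+\frac{L^2}{4c}m_\e^2\ge0 .
\]
At $t=0$, Taylor's formula for $u_{\e,0}$ at $a$ gives
\[
\pm\big(\psi^\pm(0,z)-u_{\e,0}(z)\big)\ge\frac{C_1}4h^2-\eta_\e|h|+\frac{\eta_\e^2}{C_1}\ge0 .
\]
By (CP2), $\psi^-\le w_\e\le\psi^+$ on $[0,t_1]\times\R$.

\medskip\noindent
\textbf{Step 2. A Gaussian bound.} At time $t_1$ we have $X=\z(t_1)$ and $P=S=0$. With $h=z-\z(t_1)$, $k=k(T)\le k(t_1)$ and $\sigma=\sigma_\e(t_1)$, Step 1 becomes
\[
-\frac K2h^2-\sigma\le w_\e(t_1,z)-b_\e(t_1)\le-\frac k2h^2+\sigma .
\]
The term $b_\e$, which is only of first order in $m_\e$, cancels when we normalize:
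\[
p_\e(t_1,z)\le\sqrt{\frac{K}{2\pi\e}}\,\exp\Big(\frac{2\sigma}{\e}-\frac{kh^2}{2\e}\Big).
\]

\medskip\noindent
\textbf{Step 3. Closing the estimate.} By Jensen's inequality,
\[
\exp\Big(\frac{k\,m_\e(t_1)^2}{4\e}\Big)\le\int_\R e^{kh^2/(4\e)}p_\e(t_1,z)\d z\le\sqrt{\frac{2K}{k}}\,e^{2\sigma/\e}.
\]
Taking logarithms, we find
\[
m_\e(t_1)^2\le\frac{8\sigma}k+\frac{2\e}k\ln\frac{2K}k\le C_T\Big(\e+\eta_\e^2+\int_0^{t_1}m_\e(s)^2\d s\Big).
\]
Since $t_1\in[0,T]$ is arbitrary, Gronwall's lemma concludes the proof.
\end{proof}

\subsection{Convergence of $w_\e$ and $\rho_\e$}

\begin{lem}\label{lem:w}
The functions $w_\e$ converge locally uniformly in $\R^+\times\R$ to a continuous viscosity solution $u$ of $\p_tu=|\p_zu|^2+G(z,\z(t))$ with $u(0,\cdot)=u_0$.
\end{lem}

\begin{proof}
Let $\overline w\ge\underline w$ be the upper and lower half-relaxed limits of $w_\e$. By Lemma~\ref{lem:rough}, they have at most quadratic growth on each strip, and both equal $u_0$ at $t=0$. By \eqref{eq:E} and Proposition~\ref{prp:conc}, $E_\e\to0$ uniformly on each strip. The stability theorem of Barles and Perthame (\cite{BP}, \cite[Section 6]{CIL}), applied to \eqref{eq:w}, then shows that $\overline w$ is a subsolution and $\underline w$ a supersolution of the limit equation. By (CP1) they coincide, which is the claim.
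\end{proof}

\begin{lem}\label{lem:rho}
Let $r(t)=R(\z(t))$. Then $\rho_\e\to r_+$ uniformly on $[0,T]$.
\end{lem}

\begin{proof}
We integrate \eqref{eq:main} in $z$, which the Gaussian decay of $n_\e$ allows. The transfer term vanishes because $H$ is odd, so
\[
\e\rho_\e'=(r_\e-\rho_\e)\rho_\e,\qquad r_\e(t):=\int_\R R(z)\,p_\e(t,z)\d z .
\]
By Proposition~\ref{prp:conc}, $r_\e\to r$ uniformly on $[0,T]$. Fix $\theta\in(0,r(0)/2)$. Using \eqref{HM}, take $\e$ so small that
\[
|r_\e-r|\le\theta/2\quad\text{and}\quad\e|r'|<\theta^2/2\quad\text{on }[0,T],\qquad|\rho_\e(0)-r(0)|<\theta .
\]
Then the Lipschitz function $r_++\theta$ is a supersolution of this ODE, so $\rho_\e\le r_++\theta$. Similarly, $r-\theta$ is a subsolution on the set $\{r\ge2\theta\}$. This set is an interval containing $0$, because $\z$ is monotone and $R$ is concave, so $\rho_\e\ge r-\theta$ on it. Outside it, $\rho_\e>0>r_+-2\theta$. Hence $|\rho_\e-r_+|\le2\theta$ on $[0,T]$.
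\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $\z$ be given by Proposition~\ref{prp:fixed} and $u$ by Lemma~\ref{lem:w}, and set $\C=\C_{\z}$.

\medskip\noindent
\textbf{Step 1. Existence, regularity and monomorphism.} By \eqref{eq:right}, the open set $\C$ contains $\{z\ge\z(t)\}$. By Corollary~\ref{cor:local}, $u=U$ in $\C$. So Lemma~\ref{lem:char} gives the regularity and the concavity bounds. Proposition~\ref{prp:fixed} shows that $(u,\z)$ solves \eqref{eq:system}, that $u(t,\z(t))=0$ and that $\z(t)\to\mu$. The last part of Corollary~\ref{cor:local}, with $a=\alpha(t)$, gives
\[
u(t,z)\le-\frac{k(t)}2\,(z-\z(t))^2\qquad\text{for all }z\in\R .
\]
Hence $\z(t)$ is the only maximum point of $u(t,\cdot)$.

\medskip\noindent
\textbf{Step 2. Uniqueness.} Let $(v,y)$ be a solution of \eqref{eq:system} on $[0,T^*)$, and suppose that $y\not\equiv\z$. Let $[0,t_0]$ be the largest interval starting at $0$ on which $y=\z$. In this step, $U$ is the function of Lemma~\ref{lem:char} associated with $y$.

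The characteristics of $y$ and $\z$ agree up to time $t_0$, so $(t_0,y(t_0))\in\C_y$. As $\C_y$ is open, $(t,y(t))\in\C_y$ on some interval $[t_0,t_1]$ with $t_1>t_0$. By Corollary~\ref{cor:local}, $v=U$ near this arc. Let $q(t)=\p_zU(t,y(t))$. Differentiating the equation for $U$ in $z$, and then using the ODE for $y$, we get on $(t_0,t_1)$
\[
q'=2q\,\p_{zz}U+(\tau-2gy)+y'\,\p_{zz}U=2q\,\p_{zz}U .
\]
Since $q=0$ on $[0,t_0]$, it follows that $q=0$ on $[0,t_1]$. This means that $y=\Gamma y$ on $[0,t_1]$. By Proposition~\ref{prp:fixed}, $y=\z$ on $[0,t_1]$, a contradiction. Thus $y=\z$, and then $v=u$ by (CP1) and Remark~\ref{rem:growth}.

\medskip\noindent
\textbf{Step 3. Convergence.} Lemma~\ref{lem:rho} gives $\rho_\e\to\rho$ locally uniformly. Proposition~\ref{prp:conc} and \eqref{eq:E} give $\Phi_\e\to\tau H(z-\z(t))$ locally uniformly, and $p_\e(t,\cdot)\to\delta_{\z(t)}$ weakly. Therefore $n_\e(t,\cdot)\to\rho(t)\delta_{\z(t)}$. By Lemma~\ref{lem:w} and the definition of $w_\e$,
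\begin{equation}\label{eq:ulimit}
u_\e(t,z)\to u(t,z)-\int_0^t\big(R(\z(s))\big)_-\d s\qquad\text{locally uniformly in }\R^+\times\R .
\end{equation}
In particular, $u_\e\to u$ as long as $R(\z)\ge0$.

\medskip\noindent
\textbf{Step 4. The two regimes.} Recall that $|z_0|<1/\sqrt g$, and note that $\tau\le2\sqrt g$ means $\mu\le1/\sqrt g$. By \eqref{eq:rate} and the equation for $\z$, either $z_0=\mu$ and $\z\equiv z_0$, or $\z$ increases strictly from $z_0$ to $\mu$ without reaching it.

If $\mu\le1/\sqrt g$, then in both cases $|\z(t)|<1/\sqrt g$ for all $t$. So $R(\z)>0$, and Step 3 gives (i). If $\mu>1/\sqrt g$, then $\z$ reaches $1/\sqrt g$ at a unique finite time $T_\rho>0$, and $R(\z)>0$ before that time. Step 3 gives (ii). \qed

\section{After extinction. Open questions}\label{sec:after}

Proposition~\ref{prp:conc} and Step 3 above do not use the sign of $R(\z)$, so they remain valid after $T_\rho$. For $t>T_\rho$ the mass $\rho_\e$ tends to $0$, while the normalized density $p_\e$ still concentrates at $\z(t)$, and the limit of $u_\e$ is given by \eqref{eq:ulimit}. In this range of parameters there is thus no evolutionary rescue in the limit $\e\to0$. When $u_{\e,0}-u_0$ is constant in $z$, we have $\eta_\e=0$, and Proposition~\ref{prp:conc} shows that the concentration occurs at scale at most $\sqrt\e$.

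Two situations outside Theorem~\ref{thm:main} are not covered by our argument. If $z_0>\mu$, the dominant trait decreases and \eqref{eq:right} fails; see \cite[Section 5]{GM} for a partial result. If $\mu>\mu_1$, then $W$ takes negative values and Lemma~\ref{lem:tangent} fails. Several dominant traits are then expected \cite{GLM,GM}.

\begin{thebibliography}{99}

\bibitem{BP} G. Barles and B. Perthame. Discontinuous solutions of deterministic optimal stopping time problems. \textit{RAIRO Mod\'el. Math. Anal. Num\'er.} 21 (1987), 557--579.

\bibitem{BCFMT} S. Billiard, P. Collet, R. Ferri\`ere, S. M\'el\'eard and V. C. Tran. Stochastic dynamics for adaptation and evolution of microorganisms. In \textit{European Congress of Mathematics (Berlin, 2016)}, Eur. Math. Soc., 2018.

\bibitem{CFHMMN} V. Calvez, S. Figueroa Iglesias, H. Hivert, S. M\'el\'eard, A. Melnykova and S. Nordmann. Horizontal gene transfer: numerical comparison between stochastic and deterministic approaches. \textit{ESAIM Proc. Surveys} 67 (2020), 135--160.

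\bibitem{CL} V. Calvez and K.-Y. Lam. Uniqueness of the viscosity solution of a constrained Hamilton-Jacobi equation. \textit{Calc. Var. Partial Differential Equations} 59 (2020). arXiv:1809.05317.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions. User's guide to viscosity solutions of second order partial differential equations. \textit{Bull. Amer. Math. Soc.} 27 (1992), 1--67.

\bibitem{DL} F. Da Lio and O. Ley. Uniqueness results for second-order Bellman-Isaacs equations under quadratic growth assumptions and applications. \textit{SIAM J. Control Optim.} 45 (2006), 74--106. arXiv:1002.2373.

\bibitem{DJMP} O. Diekmann, P.-E. Jabin, S. Mischler and B. Perthame. The dynamics of adaptation: an illuminating example and a Hamilton-Jacobi approach. \textit{Theor. Popul. Biol.} 67 (2005), 257--271.

\bibitem{GLM} A. G\'arriz, A. L\'eculier and S. Mirrahimi. Impact of a unilateral horizontal gene transfer on the evolutionary equilibria of a population. arXiv:2301.09341 (2023).

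\bibitem{GM} A. G\'arriz and S. Mirrahimi. A Hamilton-Jacobi approach for the evolutionary dynamics of a model with gene transfer: characterizing monomorphic dynamics for non-concave fitness functions. arXiv:2508.07886 (2025).

\bibitem{GMR} C. Guinet, S. Mirrahimi and J.-M. Roquejoffre. Concentration in selection-mutation models: error estimates and asymptotic expansions. arXiv:2511.12141 (2025).

\bibitem{LLP} K.-Y. Lam, Y. Lou and B. Perthame. A Hamilton-Jacobi approach to evolution of dispersal. arXiv:2205.05534 (2022), Appendix C.

\bibitem{LMP} A. Lorz, S. Mirrahimi and B. Perthame. Dirac mass dynamics in multidimensional nonlocal parabolic equations. \textit{Comm. Partial Differential Equations} 36 (2011), 1071--1098.

\bibitem{MR} S. Mirrahimi and J.-M. Roquejoffre. A class of Hamilton-Jacobi equations with constraint: uniqueness and constructive approach. \textit{J. Differential Equations} 260 (2016), 4717--4738. arXiv:1505.05994.

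\bibitem{PB} B. Perthame and G. Barles. Dirac concentrations in Lotka-Volterra parabolic PDEs. \textit{Indiana Univ. Math. J.} 57 (2008), 3275--3301.

\bibitem{PW} M. H. Protter and H. F. Weinberger. \textit{Maximum Principles in Differential Equations}. Springer, 1984.

\bibitem{Ra} J. Ralston. Gaussian beams and the propagation of singularities. In \textit{Studies in Partial Differential Equations}, MAA Stud. Math. 23 (1982), 206--248.

\end{thebibliography}

\end{document}
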